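# Affine groups on the line: smooth conjugacy, critical regularity and Pisot numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Farb and Franks proved that a nonabelian group of $C^2$ diffeomorphisms of $\mathbb R$ whose nontrivial elements have at most one fixed point is topologically conjugate to an affine group. We show that the conjugacy is a $C^2$ diffeomorphism unless the group is $BS(1,n)$. More generally, for every nonabelian affine group we determine exactly the exponents $r>1$ for which $C^r$ regularity forces a $C^r$ conjugacy. Every $r>1$ works, except for an explicit family of groups built from Pisot numbers. For those groups we find the exact threshold. The results allow any uniform bound on the number of fixed points. We also solve a problem of Bonatti, Monteverde, Navas and Rivas on $C^{1+\alpha}$ actions on the closed interval.

## 1. Introduction

All homeomorphisms preserve orientation. For non-integer $r$, the Hölder condition in "$C^r$" is local, so nothing is assumed at infinity.

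Call a group of homeomorphisms of an open interval **admissible** if it is nonabelian, has no global fixed point, and there is an $N$ such that every nontrivial element has at most $N$ fixed points. When $N=1$, the second condition follows from the other two by Hölder's theorem.

### Previous results

* For $N=1$, an admissible group is semi-conjugate to an affine group (Solodov, Barbot, Kovačević; see [FF]). Farb and Franks [FF] proved that in $\mathrm{Diff}^2_+(\mathbb R)$ the semi-conjugacy is a homeomorphism.
* Carnevale [Ca] obtained the semi-conjugacy for $N=2$ and conjectured it for all $N$. Akhmedov treated all $N$ for diffeomorphisms of the closed interval [A1, A2]. The preprint [A2] also states the semi-conjugacy for homeomorphisms and all $N$.
* Bonatti, Monteverde, Navas and Rivas [BMNR] studied hyperbolic abelian-by-cyclic groups acting on the *closed* interval. They obtained a topological conjugacy in class $C^1$, and a conjugacy that is $C^r$ in the interior in class $C^r$, $r\ge2$. They posed the problem of extending the latter to class $C^{1+\alpha}$. Mann and Wolff [MW, Proposition 4.1] proved such a statement for a particular affine group.
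* On the open line, circle dynamics applies if there are enough translations. If the translation subgroup has rank $n\ge2$ and $r>1+1/(n-1)$, then [DKN] gives a topological conjugacy. For $r>2$, Herman's theory gives smoothness under Diophantine conditions [KT]. See [Gu] for related results on Anosov foliations.

### New results

We start from the following fact. In view of [A2] we claim no priority for it, but §2 gives a short direct proof.

**Proposition 1.** *Let $G$ be an admissible group on an open interval $X$. There are a group $\Gamma<\mathrm{Aff}_+(\mathbb R)$, an isomorphism $\rho:\Gamma\to G$ and a continuous nondecreasing surjection $\theta:X\to\mathbb R$ with $\theta\circ\rho(\gamma)=\gamma\circ\theta$ for all $\gamma\in\Gamma$. They are unique up to an affine change of coordinate.*

We call $\Gamma$ the **affine model** of $G$.

A *Pisot number* is a real algebraic integer $\lambda>1$ whose other conjugates have modulus less than $1$. Let $\tau$ be the largest of these moduli, with $\tau=0$ if $\lambda\in\mathbb Z$. A **Pisot group** is a group affinely conjugate to
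$$\{x\mapsto\lambda^kx+a:\ k\in\mathbb Z,\ a\in A\},$$
where $\lambda$ is a Pisot number and $A$ is a nonzero ideal of $\mathbb Z[\lambda^{\pm1}]$. For $\lambda=n\in\mathbb Z$ this is the Baumslag–Solitar group $BS(1,n)$. For a nonabelian $\Gamma<\mathrm{Aff}_+(\mathbb R)$ put
$$r(\Gamma)=\begin{cases}1+\dfrac{\log(1/\tau)}{\log\lambda}&\text{if $\Gamma$ is a Pisot group},\\[2mm] 1&\text{otherwise.}\end{cases}$$
Thus $r(BS(1,n))=\infty$. If $\lambda$ has degree $d\ge2$, then $\lambda\tau^{d-1}\ge1$, so $r(\Gamma)\le1+1/(d-1)$.

**Theorem A.** *Let $1<r<\infty$, and let $G<\mathrm{Diff}^r_+(\mathbb R)$ be admissible with affine model $\Gamma$. If $r\ge r(\Gamma)$, then $\theta$ is a $C^r$ diffeomorphism. In particular, $G$ is $C^r$ conjugate to $\Gamma$.*

**Theorem B.** *If $1<r<r(\Gamma)$, there is an admissible $G<\mathrm{Diff}^r_+(\mathbb R)$, with $N=1$ and affine model $\Gamma$, that is not $C^1$ conjugate to any affine group. If also $r<2$, then $G$ can be chosen not even topologically conjugate to any affine group.*

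**Corollary.** *Let $2\le r\le\infty$. An admissible subgroup of $\mathrm{Diff}^r_+(\mathbb R)$ that is not isomorphic to any $BS(1,n)$ is $C^r$ conjugate to an affine group.*

For $N=1$, these results and [FF] decide both topological and smooth conjugacy for every $\Gamma$ and every $r>1$. The only case in which the first is forced and the second is not is $BS(1,n)$ with $r\ge2$. Here are some values for $\Gamma=\langle x+1,\lambda x\rangle$.

| $\lambda$ | $r(\Gamma)$ |
|---|---|
| $3/2$, $\sqrt2$, $\pi$, any Salem number | $1$ |
| $2+\sqrt2$ | $1.435\ldots$ |
| real root of $x^3-x-1$ | $3/2$ |
| $(1+\sqrt5)/2$ | $2$ |
| $2,3,4,\dots$ | $\infty$ |

On the closed interval there are no exceptions. Combined with the topological conjugacy of [BMNR], the next theorem solves their problem.

**Theorem C.** *Let $r>1$, and let $G<\mathrm{Diff}^r_+([0,1])$ be admissible on $(0,1)$. Then $\theta:(0,1)\to\mathbb R$ is a $C^r$ diffeomorphism.*

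This fails for $r=1$ [BMNR]. We do not treat class $C^1$ here.

### Tools and sources of ideas

Write $\|x\|$ for the distance from $x$ to $\mathbb Z$. Besides Hölder's theorem and textbook facts, we use three published results.

* **Pisot** (see [Sa, Chapter I]). If $\lambda>1$ and $\xi\ne0$ are real and $\sum_k\|\xi\lambda^k\|^2<\infty$, then $\lambda$ is a Pisot number and $\xi\in\mathbb Q(\lambda)$.
* **Rényi** [Ré]. For $\lambda>1$, the map $x\mapsto\lambda x\bmod1$ of $[0,1)$ has an invariant probability density bounded above and below by positive constants.
* **Katznelson–Ornstein** [KO]. A $C^2$ circle diffeomorphism whose rotation number is irrational with bounded partial quotients is absolutely continuously conjugate to a rotation.

Detecting Pisot numbers by Fourier analysis goes back to Salem's work on Bernoulli convolutions [Sa]. The examples combine Denjoy's construction with contracted rotations (see [LN]), Meyer's model sets, and a way of filling gaps in the style of Tsuboi [Ts].

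## 2. Proof of Proposition 1

Take $X=\mathbb R$. As in [FF], write $f<g$ if $f(x)<g(x)$ for all large $x$. This is a total bi-invariant order on $G$. Write $f\ll g$ if $f^n<g$ for all $n\in\mathbb Z$.

For $g>\mathrm{id}$, let $G_g=\{f:f\ll g\}$, and let $G^g$ be the smallest convex subgroup containing $g$. As in any bi-ordered group, $G_g$ is the largest proper convex subgroup of $G^g$. It is therefore normal in $G^g$, and the quotient is Archimedean, hence abelian by Hölder's theorem.

**Lemma 2.** *If $\mathrm{id}<f_1\ll\dots\ll f_k\ll g$, then $k\le N+1$.*

*Proof.* Choose a coordinate in which $g(x)=x+1$ and $x<f_i(x)<x+1$ for all $x\ge0$ and all $i$. For each $j\le k$ we construct $w_j\in\langle f_1,\dots,f_j\rangle$ and disjoint compact intervals $J_1<\dots<J_j$ in $[0,\infty)$, of length at least $k-j+1$, such that $w_j-\mathrm{id}$ has the strict sign $(-1)^{j-i}$ on $J_i$.

Start with $w_1=f_1$ and $J_1=[0,k]$. Given $w_j$, choose $n$ so large that $w_j^n$ moves each $J_i=[a_i,b_i]$ off itself, and put $w_{j+1}=w_j^{-n}f_{j+1}$. For $x\in[a_i,b_i-1]$ we have $f_{j+1}(x)\in J_i$. So $w_{j+1}-\mathrm{id}$ and $w_j-\mathrm{id}$ have opposite signs on these shortened intervals. Since $w_j\ll f_{j+1}$, we have $w_{j+1}>\mathrm{id}$, and we take $J_{j+1}$ far to the right.

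The element $w_k$ is nontrivial and has at least $k-1$ fixed points. ∎

So there is a finite maximal chain $\mathrm{id}<g_1\ll\dots\ll g_n$. The groups $G^{g_i}$ form a subnormal series of $G$ with abelian quotients, and $G$ is solvable.

The rest is standard and goes back to Plante. Let $H$ be the last nontrivial term of the derived series. It acts freely. Otherwise some nontrivial $h\in H$ has a nonempty finite fixed set, which the abelian group $H$ fixes pointwise. Then $\mathrm{Fix}(H)$ is finite, nonempty and $G$-invariant, so $G$ has a global fixed point.

Hölder's theorem gives an order-preserving embedding $t:H\to\mathbb R$, unique up to scale. Hence $t(ghg^{-1})=a(g)t(h)$ for a homomorphism $a:G\to\mathbb R_{>0}$. A nontrivial element of $\ker a$ commutes with $H$, so its finite fixed set is empty. Thus $\ker a$ is abelian, $a$ is nontrivial, and $t(H)$ is dense.

Put $\theta(x)=\sup\{t(h):h(0)\le x\}$. This function is nondecreasing and satisfies $\theta\circ h=\theta+t(h)$. Its image is dense, so it is continuous and onto. By density of $t(H)$, any nondecreasing function with the same equivariance differs from $\theta$ by a constant. Applying this to $a(g)^{-1}\theta\circ g$ gives $\theta\circ g=a(g)\theta+b(g)$.

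We obtain a homomorphism $G\to\mathrm{Aff}_+(\mathbb R)$. An element of its kernel preserves every fibre of $\theta$. The fibres are compact intervals, so this element has infinitely many fixed points and is trivial.

Finally, in any affine model $H$ acts by translations, because it acts freely. Uniqueness therefore follows from the uniqueness of $t$ and $\theta$. ∎

## 3. A criterion for smoothness

Let $G<\mathrm{Diff}^r_+(X)$ be admissible, with $\Gamma,\rho,\theta$ as in Proposition 1. Fix $0<\alpha<1$ with $\alpha\le r-1$. Fix any slope $\lambda>1$ of an element of $\Gamma$, and normalize so that $x\mapsto\lambda x$ and $x\mapsto x+1$ lie in $\Gamma$. Let $A\subset\mathbb R$ be the translation subgroup. It contains $1$, satisfies $\lambda A=A$, and is dense.

Let $m(B)$ be the Lebesgue measure of $\theta^{-1}(B)$. This measure is locally finite and positive on open intervals, and
$$m(\gamma B)=\int_{\theta^{-1}(B)}D\rho(\gamma).\tag{1}$$
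Define
$$s(x,\varepsilon)=\frac{m((x,x+\varepsilon])}{m((x,x+2\varepsilon])}.$$
Let $\gamma\in\Gamma$ have slope $\gamma'$. Since $\log D\rho(\gamma)$ is locally $\alpha$-Hölder, (1) gives
$$|s(\gamma x,\gamma'\varepsilon)-s(x,\varepsilon)|\le C_{\gamma,K}\,m([x,x+2\varepsilon])^\alpha\tag{2}$$
for $x$ in a bounded interval $K$ and $\varepsilon\le1$. For $u,h\in(0,1]$ put
$$f_n(x)=f_n^{u,h}(x)=\int_0^h s(x+v\lambda^{-n},\,u\lambda^{-n})\,dv .$$
This function takes values in $[0,1]$ and is $\lambda^n$-Lipschitz.

**Lemma 3.** *Suppose that $Y\subset[0,1)$ has positive Lebesgue measure and that*
$$\int_Y|f_n^{u,h}(x+t\lambda^{-n})-f_n^{u,h}(x)|\,dx\to0\qquad\text{for all }u,h,t\in(0,1].$$
*Then $\theta$ is a $C^r$ diffeomorphism.*

*Proof.* **Choice of a point.** Let $Tx=\lambda x\bmod 1$, and put
$$I_{j,n}(x)=T^jx+\lambda^{j-n}[-5,5],\qquad D_n(x)=\sum_{j=0}^n m(I_{j,n}(x))^\alpha .$$
By Rényi's theorem, $T^j_*\mathrm{Leb}\le C\,\mathrm{Leb}$ uniformly in $j$. Fubini's theorem and Jensen's inequality then give $\int_0^1D_n\le C\sum_{j\le n}\lambda^{(j-n)\alpha}$, which is bounded.

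Pass to a subsequence along which the integrands in the hypothesis tend to zero almost everywhere on $Y$, for all rational $u,h,t$. By Fatou's lemma there are a point $x\in Y$ and a further subsequence such that:

* $f_n^{u,h}(x+t\lambda^{-n})-f_n^{u,h}(x)\to0$ for all rational $u,h,t\in(0,1]$;
* $D_n(x)$ is bounded;
* $T^nx$ converges to some $z\in[0,1]$.

**Bounded distortion.** Let $\gamma_n(y)=x+\lambda^{-n}(y-T^nx)$. This is a composition of $n$ maps from the finite family $y\mapsto(y+i)/\lambda$, $i\in\mathbb Z\cap[0,\lambda]$. These maps lie in $\Gamma$ and carry $I_{n,n}$ successively onto $I_{n-1,n},\dots,I_{0,n}$.

Put $J_j=\theta^{-1}(I_{j,n})$. These intervals lie in a fixed compact set, and $J_n$ contains $J=\theta^{-1}([0,5])$. By the chain rule, the logarithm of the derivative of each partial composition $J_n\to J_j$ oscillates by at most $CD_n(x)$. That derivative is therefore at most $C|J_j|$. A second use of the chain rule shows that $\log D\rho(\gamma_n)$ has $\alpha$-Hölder constant at most $C\sum_j|J_j|^\alpha=CD_n(x)$ on $J$.

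Along a subsequence, suitable constant multiples of $D\rho(\gamma_n)$ thus converge uniformly on $J$ to a continuous function $w>0$.

**The limit measure.** For $B\subset[0,5]$ let $\nu(B)=\int_{\theta^{-1}(B)}w$. Fix a rational $u$. By (1), for all but countably many $v\in[0,2]$,
$$s(x+v\lambda^{-n},u\lambda^{-n})\longrightarrow S_u(v):=\frac{\nu((z+v,z+v+u])}{\nu((z+v,z+v+2u])}.$$
Hence $\int_t^{t+h}S_u=\int_0^hS_u$ for rational $t,h\in(0,1]$, and so for all $t,h\in(0,1]$. Since $S_u$ is right-continuous, it is constant on $[0,1]$.

Take $u=2^{-k}$ with $k\ge1$. The $\nu$-masses of the $2^k$ consecutive half-open intervals of length $u$ in $(z,z+1]$ form a geometric progression, with ratio $c_k$ say. Grouping the intervals in pairs gives $c_k=c_{k+1}^2$. It follows that $\nu=ce^{\beta y}dy$ on $(z,z+1]$ for some $c>0$ and $\beta\in\mathbb R$. Therefore
$$\int_p^{p'}w=\int_{\theta(p)}^{\theta(p')}ce^{\beta y}\,dy\qquad\text{for }p,p'\in\theta^{-1}((z,z+1)).$$
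So $\theta$ is $C^1$ with positive derivative on this interval. By equivariance under $A$, the same holds on all of $X$.

**Higher regularity.** Let $f=\rho(y\mapsto y/\lambda)$, and set $P=(\log D\theta)\circ\theta^{-1}$ and $Q=\log(\lambda Df)\circ\theta^{-1}$. Differentiating $\theta\circ f=\theta/\lambda$ gives $P(y)=P(y/\lambda)+Q(y)$. Thus $Q(0)=0$ and
$$P(y)=P(0)+\sum_{j\ge0}Q(\lambda^{-j}y).$$
If $\theta$ is $C^k$ with $k\ge1$, then $Q$ is $C^{k'}$ with $k'=\min(k,r-1)>0$. The series converges in $C^{k'}$ on compact sets, so $\theta$ is $C^{k'+1}$. Iterating shows that $\theta$ is $C^r$. ∎

## 4. Proof of Theorem A

Assume that $\theta$ is not a $C^r$ diffeomorphism. We show that $\Gamma$ is a Pisot group and that $r<r(\Gamma)$.

### Step 1: $m$ is singular

Suppose not. By (1) for integer translations, the absolutely continuous part of $m$ charges $[0,1)$. So $m$ has a finite positive derivative on a set $Y\subset[0,1)$ of positive measure. For $x\in Y$ we have $s(x+v\lambda^{-n},u\lambda^{-n})\to1/2$ for all $u>0$ and $v\ge0$. Then Lemma 3 applies, a contradiction.

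The functions $x\mapsto\lambda^nm([x,x+2\lambda^{-n}])$ therefore tend to zero almost everywhere. They are bounded in $L^1[0,1]$, so their $\alpha$-th powers are uniformly integrable. Hence
$$\epsilon_n:=\int_0^1m([x,x+2\lambda^{-n}])^\alpha dx=o(\lambda^{-n\alpha}).\tag{3}$$
By (1), the same integral over any bounded interval $K$ is $O(\epsilon_n)$. So (2) gives, for each such $K$ and each $a\in A$,
$$\int_K|f_n(x+a)-f_n(x)|\,dx=O(\epsilon_n),\qquad\int_K|f_{n+1}(x)-f_n(\lambda x)|\,dx=O(\epsilon_n).\tag{4}$$

### Step 2: correlations converge

Let $\Phi(p,q)$ be either $pq$ or $|p-q|$, and put $F_{n,t}(x)=\Phi(f_n(x),f_n(x+t\lambda^{-n}))$. We claim that for each $R>0$,
$$\Big|\int_0^1F_{n+1,t}-\int_0^1F_{n,t}\Big|\le C_R\,\epsilon_n\qquad\text{whenever }|t|\le R\lambda^n.\tag{5}$$

Write $F=F_{n,t}$. The second estimate in (4) gives $\int_0^1F_{n+1,t}=\lambda^{-1}\int_0^\lambda F+O(\epsilon_n)$. For $a\in\{1,\lambda\}\subset A$ and $0\le y\le\lambda$, the first estimate gives
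$$\int_y^{y+a}F-\int_0^aF=\int_0^y\big(F(x+a)-F(x)\big)\,dx=O(\epsilon_n).$$
So $\int_0^\lambda\int_0^1F(x+y)\,dx\,dy$ is within $O(\epsilon_n)$ of both $\lambda\int_0^1F$ and $\int_0^\lambda F$. This proves (5).

Consequently the following limits exist for every real $t$:
$$\varphi(t)=\lim_n\int_0^1f_n(x)f_n(x+t\lambda^{-n})\,dx,\qquad\delta(t)=\lim_n\int_0^1|f_n(x+t\lambda^{-n})-f_n(x)|\,dx .$$
By Lemma 3 we can fix $u,h$ so that $\delta\not\equiv0$.

For $t=a\lambda^k$ with $a\in A$, the term $n=k$ in the sequence defining $\delta(t)$ is $O(\epsilon_k)$, by (4). Summing (5) over $n\ge k$ and using (3), we get
$$\delta(a\lambda^k)=o(\lambda^{-k\alpha})\qquad\text{for each }a\in A.\tag{6}$$

### Step 3: $\lambda$ is a Pisot number

Shifting the interval of integration by $O(\lambda^{-n})$ does not change the limits. So
$$\varphi(t-t')=\lim_n\int_0^1f_n(x+t\lambda^{-n})f_n(x+t'\lambda^{-n})\,dx,$$
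and $\varphi$ is positive definite. It is also Lipschitz, and for all $v,t$,
$$|\varphi(v+t)-\varphi(v)|\le\delta(t),\qquad 2\varphi(0)-2\varphi(t)\ge\delta(t)^2.\tag{7}$$
The second inequality is Cauchy–Schwarz.

By Bochner's theorem, $\varphi(t)=\int e^{2\pi i\xi t}d\sigma(\xi)$ for a finite positive measure $\sigma$. By (7), $\varphi$ is not constant, so $\sigma$ is not concentrated at $0$. By (6) and (7),
$$\int\sum_{k\ge0}(1-\cos2\pi\xi\lambda^k)\,d\sigma(\xi)\le\sum_{k\ge0}\delta(\lambda^k)<\infty .$$
Pisot's theorem shows that $\lambda$ is a Pisot number and that $\sigma$ is carried by the countable set $\mathbb Q(\lambda)$.

So $\sigma$ has an atom at some nonzero $\xi\in\mathbb Q(\lambda)$. The mean value of $v\mapsto(\varphi(v+t)-\varphi(v))e^{-2\pi i\xi v}$ over $\mathbb R$ is $(e^{2\pi i\xi t}-1)\sigma(\{\xi\})$. By (7) its modulus is at most $\delta(t)$. Now (6) gives
$$\|\xi a\lambda^k\|=o(\lambda^{-k\alpha})\qquad\text{for each }a\in A.\tag{8}$$

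### Step 4: $\Gamma$ is a Pisot group

Let $d$ be the degree of $\lambda$. Fix $a\in A$, put $\zeta=\xi a$, and let $p_k$ be the integer nearest to $\zeta\lambda^k$. By (8), for large $k$ the $p_k$ satisfy the linear recurrence given by the minimal polynomial of $\lambda$.

The trace form is nondegenerate. So some $\zeta'\in\mathbb Q(\lambda)$ satisfies $\mathrm{Tr}(\zeta'\lambda^k)=p_k$ for $d$ consecutive large $k$, and hence for all larger $k$. Then $(\zeta-\zeta')\lambda^k\to0$, so $\zeta=\zeta'$. For large $k$, the number $\zeta\lambda^k$ thus lies in the trace dual of $\mathbb Z[\lambda]$. This dual is contained in $D^{-1}\mathbb Z[\lambda]$, where $D$ is the discriminant of $\lambda$. Therefore $|D\xi|A$ is an ideal of $\mathbb Z[\lambda^{\pm1}]$, and $A\subset\mathbb Q(\lambda)$.

Every slope $\lambda'>1$ of $\Gamma$ lies in $A$, since $1\in A$. It is a Pisot number, by Step 3 applied to $\lambda'$. A bounded interval contains only finitely many Pisot numbers of degree at most $d$, so the group of slopes is cyclic. Taking $\lambda$ to be its generator from the start, we conclude that $\Gamma$ is a Pisot group.

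### Step 5: the exponent

If $d=1$, then $r(\Gamma)=\infty$ and we are done. Let $d\ge2$, and let $\lambda_i,\xi_i$ ($2\le i\le d$) be the images of $\lambda,\xi$ under the other embeddings of $\mathbb Q(\lambda)$. For large $k$,
$$\Big|\sum_{i\ge2}\xi_i\lambda_i^k\Big|=\|\xi\lambda^k\|=o(\lambda^{-k\alpha}).$$
Use $d-1$ consecutive values of $k$ and invert the Vandermonde matrix. This gives $\xi_i\lambda_i^k=o(\lambda^{-k\alpha})$ for each $i$. Since $\xi_i\ne0$, we get $\tau<\lambda^{-\alpha}$, that is, $1+\alpha<r(\Gamma)$.

If $r<2$, take $\alpha=r-1$ to finish.

If $r\ge2$, letting $\alpha\to1$ gives $r(\Gamma)\ge2$, so $d=2$. The map $\rho(x\mapsto x+\lambda)$ induces a $C^2$ diffeomorphism of the circle $\mathbb R/\langle\rho(x\mapsto x+1)\rangle$. Its rotation number is the quadratic irrational $\lambda\bmod1$, which has bounded partial quotients. Its semi-conjugacy to the rotation is unique up to rotations and is induced by $\theta$. By the Katznelson–Ornstein theorem, $m$ is not singular. This contradicts Step 1. ∎

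The Corollary follows, since $r(\Gamma)\le2$ unless $\Gamma$ is some $BS(1,n)$.

## 5. Proof of Theorem C

Now $X=(0,1)$. So $m$ is a probability measure, and (2) holds with a constant independent of $K$. For every $j$,
$$\int_{\mathbb R}m(\lambda^j[x,x+2\lambda^{-n}])\,dx=2\lambda^{-n}.$$
By Jensen's inequality, the function
$$e_n(x)=\sum_{j=0}^nm(\lambda^j[x,x+2\lambda^{-n}])^\alpha$$
has integral $O(n\lambda^{-n\alpha})$ on each bounded interval. For $a\in A$ and $u\in(0,1]$, inequality (2) gives
$$|s(\lambda^nx,u)-s(x,u\lambda^{-n})|\le Ce_n(x),\qquad|s(\lambda^nx+a,u)-s(\lambda^nx,u)|\le C_ae_n(x).$$
Apply the first estimate also at $x+a\lambda^{-n}$. We find that $s(x+a\lambda^{-n},u\lambda^{-n})-s(x,u\lambda^{-n})\to0$ in $L^1_{\rm loc}$.

Hence $f_n(\cdot+t\lambda^{-n})-f_n\to0$ in $L^1[0,1]$ for $t\in A$. This extends to all $t$, because $A$ is dense and $f_n$ is $\lambda^n$-Lipschitz. Lemma 3 completes the proof. ∎

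## 6. Proof of Theorem B

If $2\le r<r(\Gamma)$, then $\Gamma=BS(1,n)$ and the example is classical. Take $h(x)=x+1$ and $g(x)=nx+\frac1{10}\sin2\pi x$. Since $g$ is expanding, $\lim_k n^{-k}g^k$ is a homeomorphism conjugating $\langle g,h\rangle$ to $\Gamma$. In any conjugate affine action, $h$ is a translation and $g$ has slope $n$. As $Dg(0)\ne n$, no such conjugacy is $C^1$.

Now let $r=1+\alpha<\min(2,r(\Gamma))$, so that $\tau\lambda^\alpha<1$. It suffices to treat $\Gamma=\langle x+1,\lambda x\rangle$ and then restrict the action to the other Pisot groups. We replace each point $y$ of a free orbit $\mathcal O$ by an interval of length $\ell(y)$.

### 6.1. Constants

Choose $\kappa>\lambda$ with $\tau\kappa^\alpha<1$. For $b\in\mathbb Z[\lambda]$, let $|b|_*$ be the largest modulus of its images under the non-identity embeddings of $\mathbb Q(\lambda)$, with $|b|_*=0$ if $\lambda\in\mathbb Z$. Then $|\lambda b|_*\le\tau|b|_*$.

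Fix a positive integer $q$ with $\lambda q>q+2$, and put
$$R=2q+2,\qquad M=\{b\in\mathbb Z[\lambda]:|b|_*\le2R\},\qquad\chi(b)=\min\{1,\max\{0,2-|b|_*/R\}\}.$$
A nonzero algebraic integer has norm of modulus at least $1$. So there is $\delta_0\in(0,1]$ such that $|b|\ge\delta_0$ whenever $0\ne b\in\mathbb Z[\lambda]$ and $|b|_*\le5R$. Fix an integer $L$ so large that, with $\mu=\lambda^{-L}$,
$$\tau^L\le\tfrac14,\qquad\kappa^L\ge2^{1/\alpha},\qquad(q+2)^2\mu<\delta_0^2 .$$

### 6.2. The orbit

Write $\{t\}$ for the fractional part of $t$. For irrational $\omega\in(0,1)$ and $t\in[0,1)$, put
$$H(t)=\frac{q\mu}{1-\mu}+(1-\mu)\sum_{j\ge1}\mu^j\lfloor t+j\omega\rfloor .$$
This is a strictly increasing, right-continuous pure jump function. It satisfies
$$H(t)=\mu\big(q+\lfloor t+\omega\rfloor+H(\{t+\omega\})\big).$$
Put $z_k=H(\{k\omega\})$ for $k\in\mathbb Z$. The interval $U=[z_0,z_0+\mu)$ lies in $[q\mu,(q+2)\mu]$. It is the disjoint union of $Z=H([0,1))$ and the jump intervals
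$$V_j=[z_{-j}-(1-\mu)\mu^j,\ z_{-j}),\qquad j\ge1 .$$
Define $F:U\setminus V_1\to U$ by $F(x)=\lambda^Lx-e(x)$, where $e=q$ to the left of $V_1$ and $e=q+1$ to its right. Then $F(H(t))=H(\{t+\omega\})$ and $F(V_{j+1})=V_j$.

Since $z_0$ is strictly increasing in $\omega$, we can choose $\omega$ with $z_0\notin\mathbb Q(\lambda)$. Fixed points of nontrivial elements of $\Gamma$ lie in $\mathbb Q(\lambda)$, so $\Gamma$ acts freely on $\mathcal O=\Gamma z_0$. This orbit contains every $z_k$ and the endpoints of $U$ and of every $V_j$.

**Lemma 4.**

1. *The intervals $U+b$, $b\in M$, are pairwise disjoint.*
2. *Let $x\in U\setminus V_1$ and $b\in M$. Then $\lambda^L(x+b)=F(x)+b'$ with $|b'|_*\le R$, and $\lambda^j(x+b)\notin U+M$ for $0<j<L$.*
3. *For each $y\in\mathcal O$ there are $n\ge0$ and $i$ with $\lambda^ny\in z_i+M$. Moreover, $Z\cap\mathcal O=\{z_k:k\in\mathbb Z\}$.*

*Proof.* Part 1 holds because $\mu<\delta_0$.

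In part 2 we have $b'=\lambda^Lb+e(x)$, so $|b'|_*\le R/2+q+1=R$. Suppose that $\lambda^j(x+b)=x'+b''$ with $0<j<L$, $x'\in U$ and $b''\in M$. Put
$$c=b''-\lambda^jb=\lambda^jx-x',\qquad c'=e(x)-\lambda^{L-j}c=\lambda^{L-j}x'-F(x).$$
Both numbers lie in $\mathbb Z[\lambda]$ and have $|\cdot|_*\le5R$. Both are positive, since $\lambda q>q+2$. So $\delta_0^2\le cc'\le\lambda^Lxx'\le(q+2)^2\mu$, a contradiction.

For part 3, write $y=\lambda^kz_0+a$ with $a\in\mathbb Z[\lambda^{\pm1}]$, and take $n=Li-k$ with $i$ large. By part 2, $\lambda^ny=z_i+b+\lambda^na$ with $|b|_*\le R$. Also $\lambda^na\in\mathbb Z[\lambda]$ and $|\lambda^na|_*\le R$. This proves the first claim. If $y\in Z$, parts 1 and 2 force $L\mid n$ and $F^{n/L}(y)=z_i$. Hence $y=z_{i-n/L}$. ∎

### 6.3. The lengths

Put $v_k=(1+|k|)^{-1/\alpha}$, which is summable over $\mathbb Z$, and $\Lambda=L\log\kappa$. Let $j_0\ge1$ be an integer, to be chosen in §6.4. Until then, all constants are independent of $j_0$. Define $\eta:\mathcal O\to[0,2\Lambda]$ by
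$$\eta(y)=\begin{cases}\Lambda+\log(v_k/v_{k+1})&\text{if }y=z_k,\\ \Lambda+\log(v_{j-j_0}/v_{j-j_0-1})&\text{if }y\in V_j,\ j>j_0,\\ 0&\text{otherwise.}\end{cases}$$
It vanishes outside $E=Z\cup\bigcup_{j>j_0}V_j$. Put
$$\Psi(y)=\sum_{b\in\mathbb Z[\lambda]}\chi(b)\,\eta(y-b)\ge0 .$$
At most one term is nonzero. For $a\in\mathbb Z[\lambda]$,
$$\Psi(y+a)-\Psi(y)=\sum_b\big(\chi(b+a)-\chi(b)\big)\eta(y-b).\tag{9}$$
Here at most two terms are nonzero, and each coefficient has modulus at most $|a|_*$. Therefore
$$\Delta_a(y)=\sum_{n\ge0}\big(\Psi(\lambda^n(y+a))-\Psi(\lambda^ny)\big)$$
converges for every $a\in\mathbb Z[\lambda^{\pm1}]$, and $|\Delta_a|\le C|a|_*$ for $a\in\mathbb Z[\lambda]$.

There is a function $\ell:\mathcal O\to(0,\infty)$ with $\ell(z_0)=1$ and
$$\ell(\lambda y)=\kappa e^{-\Psi(y)}\ell(y),\qquad\ell(y+a)=e^{\Delta_a(y)}\ell(y).\tag{10}$$
Indeed, each point of $\mathcal O$ is uniquely of the form $\lambda^kz_0+a$. Define $\ell(\lambda^kz_0)$ by the first rule and extend by the second. Both rules then hold everywhere, because
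$$\Delta_{a+a'}(y)=\Delta_a(y+a')+\Delta_{a'}(y),\qquad\Delta_a(y)-\Delta_{\lambda a}(\lambda y)=\Psi(y+a)-\Psi(y).$$

Note that $\ell(y+b)\asymp\ell(y)$ uniformly for $b\in\mathbb Z[\lambda]$ with $|b|_*\le2R+1$. For $x\in\mathcal O$ and $b,b'$ as in part 2 of Lemma 4,
$$\ell(x+b)=\kappa^{-L}e^{\chi(b)\eta(x)}\,\ell(F(x)+b'),\qquad\chi(b')=1 .$$
Iterating this identity gives
$$\ell(z_k+b)\asymp v_k\qquad(k\in\mathbb Z,\ b\in M).\tag{11}$$
It also gives, for $j>j_0$, $b\in M$ and $y\in\mathcal O\cap(V_j+b)$,
$$\ell(y)\le w_j\,\ell(\lambda^{L(j-1)}y),\qquad w_j:=\kappa^{-L(j_0-1)}v_{j-j_0},\tag{12}$$
with equality if $b=0$.

### 6.4. The lengths are locally summable

Let $m$ be the atomic measure giving mass $\ell(y)$ to each $y\in\mathcal O$. Let $n(y)$ be the least $n\ge0$ with $\lambda^ny\in Z+M$, which is finite by Lemma 4. Let $m_n$ be the restriction of $m$ to $\{y:n(y)\le n\}$. Put $Q_n=\sup_tm_n([t,t+1])$ and $Q_{-1}=0$.

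For $y$ as in (12), Lemma 4 gives $n(\lambda^{L(j-1)}y)<n(y)$. The interval $\lambda^{L(j-1)}(V_j+b)$ has length less than $1$. So (11) and (12) give
$$m_n(E+b)\le C+WQ_{n-1}\quad(b\in M),\qquad W:=\sum_{j>j_0}w_j .$$

For $y\in\mathcal O\cap[t,t+1]$, let $i\ge0$ be least with $\lambda^iy\in E+M$. Then $\ell(y)=\kappa^{-i}\ell(\lambda^iy)$ and $n(\lambda^iy)\le n(y)$. Since $M$ is $\delta_0$-separated, $\lambda^i[t,t+1]$ meets at most $C\lambda^i$ of the sets $E+b$. Hence
$$Q_n\le C\sum_{i\ge0}(\lambda/\kappa)^i\,(C+WQ_{n-1}).$$
Now $W\to0$ as $j_0\to\infty$. Fix $j_0$ so large that this reads $Q_n\le C'+\frac12Q_{n-1}$. Then $Q_n\le2C'$ for all $n$, so $m$ is locally finite.

The measure $m$ has full support. Both half-lines have infinite mass, since $\ell(z_0\pm\lambda^n)\asymp1$ for $n\ge0$.

### 6.5. Hölder estimates

For a function $f$ on $\mathcal O$, put
$$[f]=\sup_{y<y'}\frac{|f(y)-f(y')|}{m([y,y'])^\alpha}.$$

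We first show that $[\eta]<\infty$. If $y,y'$ both lie outside $U$, or both lie in one $V_j$, then $\eta(y)=\eta(y')$. If exactly one lies in $U$, then $[y,y']$ contains an endpoint of $U$, so its mass is bounded below. In the remaining case we bound $|\eta-\Lambda|$ at each of the two points.

* At $z_k$ we have $|\eta-\Lambda|\le C/(1+|k|)\le C'\ell(z_k)^\alpha$.
* At a point of $V_j$ we have $|\eta-\Lambda|\le C/j$, and $[y,y']$ contains an endpoint of $V_j$. Each endpoint has mass at least $cj^{-1/\alpha}$, by (11) and the equality case of (12).

So $[\eta]<\infty$. It follows that $[\eta(\cdot-b)]\le C$ whenever $|b|_*\le2R+1$. For any two points, only boundedly many terms contribute to the definition of $\Psi$ and to (9). Hence
$$[\Psi]<\infty,\qquad[\Psi(\cdot+\lambda^n)-\Psi]\le C\tau^n\quad(n\ge0).$$
Since $\Psi\ge0$, (10) gives $m(\lambda B)\le\kappa\,m(B)$, and so $[f(\lambda^n\cdot)]\le\kappa^{n\alpha}[f]$. Therefore
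$$[\Delta_1]\le C\sum_{n\ge0}(\tau\kappa^\alpha)^n<\infty .$$

Define the cocycle $c_\gamma(y)=\log(\ell(\gamma y)/\ell(y))$. For the two generators of $\Gamma$ it equals $\log\kappa-\Psi$ and $\Delta_1$, so it is bounded and has finite seminorm. In particular, each generator distorts $m$ by a bounded factor. By the cocycle identity, $c_\gamma$ is bounded and $[c_\gamma]<\infty$ for every $\gamma\in\Gamma$.

The one-sided limits $c_\gamma(y\pm)$ therefore exist. For $y<y'$ in $\mathcal O$ they satisfy
$$|c_\gamma(y\pm)-c_\gamma(y)|\le[c_\gamma]\,\ell(y)^\alpha,\qquad|c_\gamma(y+)-c_\gamma(y'-)|\le[c_\gamma]\,m((y,y'))^\alpha.\tag{13}$$

### 6.6. The action

Let $\theta:\mathbb R\to\mathbb R$ be a continuous nondecreasing surjection that pushes Lebesgue measure to $m$. For $y\in\mathcal O$, the fibre $I_y=\theta^{-1}(y)$ is an interval of length $\ell(y)$. All other fibres are points, and $\bigcup_y I_y$ has full measure. Let $B_y:[0,1]\to I_y$ be the increasing affine bijection.

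Choose two smooth vector fields on $[0,1]$ with disjoint supports, one equal to $t$ near $0$ and the other equal to $t-1$ near $1$. Their flows $\phi_-^u$ and $\phi_+^u$ commute, and
$$|D\log D(\phi_-^{u}\phi_+^{u'})|\le C(|u|+|u'|)$$
for bounded $u,u'$. Define
$$\rho(\gamma)|_{I_y}=B_{\gamma y}\circ\phi_-^{u_-}\circ\phi_+^{u_+}\circ B_y^{-1},\qquad u_\pm=c_\gamma(y\pm)-c_\gamma(y).$$
Both $u_\pm$ are cocycles. So this is an action by increasing bijections of the dense set $\bigcup_y I_y$. It extends to an action by homeomorphisms of $\mathbb R$, with $\theta\circ\rho(\gamma)=\gamma\circ\theta$.

On $I_y$, the function $\log D\rho(\gamma)$ has Lipschitz constant at most $C_\gamma\ell(y)^{\alpha-1}$, by (13). It is therefore $\alpha$-Hölder there, with a constant independent of $y$. Its values at the endpoints of $I_y$ are $c_\gamma(y\pm)$. The distance between $I_y$ and $I_{y'}$ is $m((y,y'))$. So by (13) it extends to an $\alpha$-Hölder function $g_\gamma$ on $\mathbb R$.

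The set $\bigcup_y I_y$ is invariant and has full measure. Hence
$$\rho(\gamma)(x')-\rho(\gamma)(x)=\int_x^{x'}e^{g_\gamma},$$
and $\rho(\gamma)$ is a $C^{1+\alpha}$ diffeomorphism.

Let $\gamma\ne\mathrm{id}$. Any fixed point of $\rho(\gamma)$ projects under $\theta$ to the unique fixed point of $\gamma$. That point is not in $\mathcal O$, so its fibre is a single point. Thus $\rho(\gamma)$ has at most one fixed point.

Finally, the interiors of the $I_y$ form a nonempty proper invariant open set. Every nonabelian subgroup of $\mathrm{Aff}_+(\mathbb R)$ acts minimally. So neither $\rho(\Gamma)$ nor any of its nonabelian subgroups is topologically conjugate to an affine group. ∎
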